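# The ergodic theorem for random repeated interaction systems from the strong law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruneau, Joye and Merkli proved that a finite quantum system undergoing i.i.d. repeated interactions converges almost surely, in Cesàro mean, to an explicit state. We derive their main theorem on random matrix products from one norm inequality and the classical strong law of large numbers. The idea is to keep only the last $k$ factors of each product. The quantum statement then follows from one compression identity, without modular theory. No lemma of the original papers is used.

## 1. The theorem and its earlier proofs

Let $X=\mathbb C^d$ carry an arbitrary norm, and give matrices the associated operator norm. Fix $\psi\in X$ with $\langle\psi,\psi\rangle=1$. The set
$$\mathcal C=\{A:\ \|A\|\le 1,\ A\psi=\psi\}$$
is closed, convex and stable under products.

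Let $\mathcal M_E$ consist of those $A\in\mathcal C$ whose only spectrum on the unit circle is a simple eigenvalue $1$. For such $A$, the Jordan form shows that $A^k\to P_{1,A}$, the spectral projection at $1$. Its range is $\mathbb C\psi$, so $P_{1,A}=|\psi\rangle\langle P_{1,A}^*\psi|$.

Let $(\Omega,\mathcal F,\mathrm p)$ be a probability space. Let $\boldsymbol\omega=(\omega_1,\omega_2,\dots)$ have the product law, and let $T$ be the left shift. Given a measurable map $M:\Omega\to\mathcal C$ and a random matrix $N=N(\boldsymbol\omega)$, write
$$M_n=M(\omega_n),\qquad \Psi_n=M_1\cdots M_n,\qquad \overline M=\mathbb E[M],\qquad N_n=N\circ T^n .$$

**Theorem 1.** *Suppose that $\mathrm p(M\in\mathcal M_E)>0$. Then $\overline M\in\mathcal M_E$. Moreover, for every integrable $N$, almost surely*
$$\lim_{\nu\to\infty}\frac1\nu\sum_{n=1}^\nu\Psi_nN_n=|\psi\rangle\langle\theta|\;\mathbb E[N],\qquad\text{where }\theta=P_{1,\overline M}^*\,\psi .$$

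This contains the main convergence theorem of Bruneau, Joye and Merkli [1, Theorem 1.2], in which $N$ depends on finitely many coordinates. It also contains [1, Theorem 3.3], in which $N$ is bounded and may depend on all coordinates. The quantum form of their result, [1, Theorem 1.3], is treated in Sections 3 and 4.

### Earlier proofs

The case $N=1$ is proved in [2]. Each factor is split using its own spectral projection, which splits $\Psi_n$ into two parts. One part is shown to decay exponentially, almost surely. The other is expanded in a series, and Birkhoff's theorem is applied term by term. The proof in [1] extends this to general $N$. To exchange limit and series, it uses an exponential moment of the random time at which the decay begins.

A shorter route for $N=1$, noted in [2] and described by Joye [3], combines the same decay theorem with the random ergodic theorem of Beck and Schwartz [4].

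For quantum channels there are several related results.

- Bougron, Joye and Pillet [5] treat Markovian driving, again through Beck–Schwartz.
- Ekblad and Schenker [6] treat ergodic driving by developing a Perron–Frobenius theory.
- Kümmerer and Maassen [7], following Breiman, prove a pathwise ergodic theorem for quantum trajectories by martingale convergence.
- Pathirana [8] is closest in spirit. Assuming that the Dobrushin coefficient of the products has a negative Lyapunov exponent, that paper constructs a stationary random state and proves exponential approach to it. For independent channels it also proves exponential decay in mean.

### What is new

The contribution is the proof. Section 2 obtains the existence and the value of the limit together, from a single estimate. It needs no decomposition of the factors, almost sure decay theorem, series expansion, stationary random state, martingale, random ergodic theorem or positivity. As by-products, $N$ need only be integrable, and the modular assumption (A2) of [1] can be dropped.

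The ingredients are classical. The quantity $\delta$ below is a version of Dobrushin's ergodicity coefficient [9]. Bounding its mean by independent blocks is standard; see for example [10]. So is approximating a process by functions of finitely many independent variables. I have not found this direct derivation of Theorem 1 in the literature.

### The one outside tool

We use the law of large numbers: for integrable $f$,
$$\frac1\nu\sum_{n=1}^\nu f\circ T^n\longrightarrow\mathbb E[f]\qquad\text{almost surely.}\tag{LLN}$$
If $f$ depends only on $\omega_1,\dots,\omega_q$, this is Kolmogorov's strong law for i.i.d. variables, applied to each residue class of $n$ modulo $q$. Only this case is needed for Theorems 1.2 and 1.3 of [1]. For general $f$, it is Birkhoff's theorem for the Bernoulli shift.

## 2. Proof of Theorem 1

For $A\in\mathcal C$, let
$$\delta(A)=\sup_{\|x\|\le1}\operatorname{dist}(Ax,\mathbb C\psi)$$
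be the norm of the operator that $A$ induces on $X/\mathbb C\psi$. Thus $\delta$ is continuous, convex, submultiplicative and at most $1$. The eigenvalues of the induced operator are those of $A$ with one copy of $1$ removed, so
$$A\in\mathcal M_E\iff\delta(A^k)\to0.\tag{1}$$
Also, $A-1$ vanishes on $\mathbb C\psi$ and has norm at most $2$. Hence $\|(A-1)y\|\le2\operatorname{dist}(y,\mathbb C\psi)$ for every $y$. Taking $y=Bx$ gives
$$\|AB-B\|\le2\,\delta(B)\qquad(A,B\in\mathcal C).\tag{2}$$

**Step 1: $\varepsilon_k:=\mathbb E[\delta(\Psi_k)]$ tends to $0$.** Almost surely $M$ lies in the support of its law, so this support contains some $A\in\mathcal M_E$. By (1), choose $s$ with $\delta(A^s)<1$. With positive probability, $M_1,\dots,M_s$ are all so close to $A$ that $\delta(\Psi_s)<1$. Thus $\varepsilon_s<1$. Cutting $\Psi_k$ into independent blocks of length $s$ gives
$$\varepsilon_k\le\varepsilon_s^{\lfloor k/s\rfloor}\to0 .$$
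By independence and convexity, $\delta(\overline M^k)=\delta(\mathbb E[\Psi_k])\le\varepsilon_k$. So $\overline M\in\mathcal M_E$ by (1).

**Step 2: keep the last $k$ factors.** Fix $k$, and put
$$F=\Psi_kN_k,\qquad G=2\,\delta(\Psi_k)\,\|N_k\|.$$
Since $\Psi_k$ and $N_k$ are independent, $\mathbb E[F]=\overline M^k\,\mathbb E[N]$ and $\mathbb E[G]=2\varepsilon_k\,\mathbb E\|N\|$. Inequality (2), with $A=\Psi_n$ and $B=M_{n+1}\cdots M_{n+k}$, gives
$$\|\Psi_{n+k}N_{n+k}-F\circ T^n\|\le G\circ T^n .$$
Average over $n$ and apply (LLN) to $F$ and to $G$. Shifting the index by $k$ does not change the limit points of bounded Cesàro means, so almost surely
$$\limsup_{\nu\to\infty}\Big\|\frac1\nu\sum_{n=1}^\nu\Psi_nN_n-\overline M^k\,\mathbb E[N]\Big\|\le2\varepsilon_k\,\mathbb E\|N\| .$$
With probability one this holds for all $k$ at once. Let $k\to\infty$. By Step 1, $\varepsilon_k\to0$ and $\overline M^k\to|\psi\rangle\langle\theta|$. ∎

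## 3. The asymptotic state

### The model

We recall the setting of [1]. A system $S$ interacts in turn with probes $E_1,E_2,\dots$. Each subsystem $\#$ has:

- a von Neumann algebra $\mathfrak M_\#$ on a Hilbert space $\mathcal H_\#$;
- a cyclic and separating unit vector $\psi_\#$;
- a self-adjoint operator $L_\#$ with $L_\#\psi_\#=0$ and $e^{itL_\#}\mathfrak M_\#e^{-itL_\#}=\mathfrak M_\#$.

Only $\mathcal H_S$ is assumed finite-dimensional. The total space is $\mathcal H=\mathcal H_S\otimes\bigotimes_n\mathcal H_{E_n}$, where the infinite product is taken along $\psi_C=\bigotimes_n\psi_{E_n}$. The total algebra $\mathfrak M$ is the tensor product of the $\mathfrak M_\#$. We omit identity factors from the notation. A normal state has the form $\varrho=\operatorname{Tr}(\rho\,\cdot\,)$, with $\rho$ a density matrix on $\mathcal H$.

The $n$th interaction has a duration $\tau_n>0$ and a self-adjoint coupling $V_n\in\mathfrak M_S\otimes\mathfrak M_{E_n}$. Put $L_n=L_S+L_{E_n}+V_n$ and
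$$U_n=e^{-i\tau_nL_n}\otimes\bigotimes_{j\ne n}e^{-i\tau_nL_{E_j}},\qquad\sigma_n(Z)=U_n^*ZU_n .$$
Each $\sigma_n$ preserves $\mathfrak M$, by the Trotter product formula. The dynamics after $m$ steps is $\alpha^m=\sigma_1\circ\cdots\circ\sigma_m$.

Define the isometry $W:\mathcal H_S\to\mathcal H$ by $W\xi=\xi\otimes\psi_C$, and let $\pi(Z)=W^*ZW$. For $Z\in\mathfrak M$, the operator $\pi(Z)$ commutes with the commutant $\mathfrak M_S'$, so it lies in $\mathfrak M_S$. Hence the usual reduced map
$$\Phi_n(A)=\pi(\sigma_n(A)),\qquad A\in\mathfrak M_S,$$
is a contraction of $\mathfrak M_S$ that fixes $1$.

The map $A\mapsto A\psi_S$ is a linear bijection from $\mathfrak M_S$ onto $\mathcal H_S$. We use it to carry the operator norm over to $X=\mathcal H_S$, and to define the *reduced dynamics operator* $M_n$ by
$$M_nA\psi_S=\Phi_n(A)\psi_S .\tag{3}$$
Then $M_n\in\mathcal C$, with $\psi=\psi_S$.

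This is the same operator as in [1]. There it is defined as $W^*e^{i\tau_nK_n}W$, where $K_n$ implements the same dynamics as $L_n$ and annihilates $\psi_S\otimes\psi_{E_n}$. These two properties give $e^{i\tau_nK_n}WA\psi_S=\sigma_n(A)W\psi_S$, and applying $W^*$ gives (3). We will not need $K_n$, or the assumption (A2) used to construct it.

Fix integers $l,r\ge0$. An *instantaneous observable* $O$ is a sequence
$$O_m\in\mathfrak M_S\otimes\mathfrak M_{E_{m-l}}\otimes\cdots\otimes\mathfrak M_{E_{m+r}},\qquad m>l.$$
The probes, the interactions and the observable may all depend on $\boldsymbol\omega$. The randomness assumptions of [1] are:

**(R1)** $M_n=M(\omega_n)$ for a measurable map $M$.

**(R2)** There is a measurable $N=N(\omega_1,\dots,\omega_{l+r+1})$ such that $\pi\big(\sigma_{n+1}\cdots\sigma_m(O_m)\big)=N_n$ whenever $n\ge0$ and $m=n+l+1$.

The proof in [1] uses a uniform bound on the observables. The following weaker condition suffices:

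**(B)** $N$ is integrable, and $\sup_\mu\mu^{-1}\sum_{l<m\le\mu}\|O_m\|<\infty$ almost surely.

**Theorem 2.** *Assume (R1), (R2), (B) and $\mathrm p(M\in\mathcal M_E)>0$. Then there is a set of probability one on which, for every normal state $\varrho$,*
$$\lim_{\mu\to\infty}\frac1\mu\sum_{l<m\le\mu}\varrho\big(\alpha^m(O_m)\big)=\langle\theta,\mathbb E[N]\psi_S\rangle .\tag{4}$$

The right side is the value $\varrho_+(\mathbb E[N])$ of the asymptotic state in [1].

### Proof of Theorem 2

Call the right side $c$. Apply Theorem 1 at each shifted sequence $T^j\boldsymbol\omega$, and evaluate on $\psi_S$. By (3), almost surely,
$$\frac1\nu\sum_{j<n\le\nu}\Phi_{j+1}\cdots\Phi_n(N_n)\longrightarrow c\,1\qquad\text{for every }j\ge0 .\tag{5}$$
Fix $\boldsymbol\omega$ for which (5) and the bound in (B) hold. The rest of the argument is deterministic.

Let $R_n$ be the orthogonal projection that projects every probe after the $n$th onto its reference vector. It commutes with $U_1,\dots,U_n$, and $R_n$ increases strongly to $1$.

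If $Z\in\mathfrak M$ acts trivially on the first $n$ probes, then $R_nZR_n=R_n\pi(Z)R_n$. Apply $\alpha^n$ and multiply on both sides by $R_j$. For such $Z$ we obtain
$$R_j\,\alpha^n(Z)\,R_j=R_j\,\alpha^n(\pi(Z))\,R_j\qquad(j\le n).\tag{6}$$

Let $m=n+l+1$ with $n>j$. The operator $Z=\sigma_{n+1}\cdots\sigma_m(O_m)$ acts trivially on the first $n$ probes. So (6) and (R2) give
$$R_j\,\alpha^m(O_m)\,R_j=R_j\,\alpha^n(N_n)\,R_j .$$
For $A\in\mathfrak M_S$, the operator $\sigma_i(A)$ acts trivially on the first $i-1$ probes. So (6) also gives
$$R_j\,\alpha^i(A)\,R_j=R_j\,\alpha^{i-1}(\Phi_i(A))\,R_j\qquad(i>j).$$
Using this for $i=n,n-1,\dots,j+1$ yields
$$R_j\,\alpha^m(O_m)\,R_j=R_j\,\alpha^j\big(\Phi_{j+1}\cdots\Phi_n(N_n)\big)\,R_j .\tag{7}$$

Put $D_\mu=\mu^{-1}\sum_{l<m\le\mu}\alpha^m(O_m)-c\,1$. By (5) and (7), $\|R_jD_\mu R_j\|\to0$ for each $j$. By (B), $C=\sup_\mu\|D_\mu\|$ is finite. For every density matrix $\rho$,
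$$|\operatorname{Tr}(\rho D_\mu)|\le\|R_jD_\mu R_j\|+C\,\|\rho-R_j\rho R_j\|_1 .$$
Let $\mu\to\infty$ and then $j\to\infty$. The trace norm tends to $0$ because $R_j\to1$ strongly and $\rho$ is trace class. ∎

## 4. How the exceptional set depends on the observable

The set of probability one in Theorem 2 is independent of $\varrho$, but it may depend on $O$. The same is true of the set produced by the proof in [1]. The wording of [1, Theorem 1.3], however, chooses the set before the observable.

If all random observables are admitted, that order of quantifiers is false. Let $\Omega=[0,1]$ with Lebesgue measure, and take any sequence $\boldsymbol\omega^0$. Let $f$ be the indicator of the countable set $\{\omega^0_1,\omega^0_2,\dots\}$, and put $O_m=f(\omega_m)1$. Conditions (R2) and (B) hold, and the right side of (4) is $0$. At $\boldsymbol\omega^0$ the left side is $1$. So every sequence is exceptional for some observable.

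For the natural classes of observables one set does suffice, and the same proof shows it. Fix $l,r$; there are only countably many choices. Let $Y$ be a linear space of uniformly bounded instantaneous observables satisfying (R2), normed by $\|O\|=\sup_{m,\boldsymbol\omega}\|O_m\|$.

**Proposition 3.** *Assume (R1) and $\mathrm p(M\in\mathcal M_E)>0$. In each of the following cases, there is one set of probability one on which (4) holds for all $O\in Y$ and all normal states.*

1. *$Y$ is separable.*
2. *$\Omega$ is countable.*
3. *The probes act on copies of one separable Hilbert space $\mathcal H_E$, and each $O\in Y$ consists of the translates of one nonrandom operator.*

**Proof.** In case 1, use a countable dense subset of $Y$. The averages in (4) and the right side are all linear in $O$, with norm at most $1$.

For the other cases, note that (LLN) extends to Bochner integrable functions $f$ with values in a Banach space. Indeed, approximate $f$ in $L^1$ by a finitely valued function $g$ of the same coordinates, and apply (LLN) to $g$ and to $\|f-g\|$. Section 2 therefore applies word for word to a Bochner integrable $N$ with values in the bounded operators $\mathcal B(Y,X)$.

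Let $N^O$ be the function that (R2) associates with $O$. Define
$$\mathbf N(\boldsymbol\omega):Y\to X,\qquad O\mapsto N^O(\boldsymbol\omega)\psi_S .$$
This map has norm at most $1$ and depends on the first $q=l+r+1$ coordinates.

The values of $\mathbf N$ form a separable subset of $\mathcal B(Y,X)$. In case 2 there are only countably many. In case 3 we have $N^O=J^*OJ$, where
$$J=J(\boldsymbol\omega):\mathcal H_S\to\mathcal H_S\otimes\mathcal H_E^{\otimes q}$$
is the isometry that adjoins the first $q$ reference vectors and performs the first $l+1$ steps. Such isometries form a norm-separable set because $\dim\mathcal H_S<\infty$. Moreover,
$$\|J^*OJ-J'^*OJ'\|\le2\,\|J-J'\|\,\|O\|,$$
so $\mathbf N$ is a norm-continuous function of $J$.

On the closed span of these values, the norm is a supremum over countably many unit vectors $O\in Y$. By (R2), the distance from $\mathbf N$ to each point of this span is therefore measurable. Thus $\mathbf N$ is measurable, separably valued and bounded, hence Bochner integrable.

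Theorem 1 applied to $\mathbf N$ now gives one set of probability one on which (5) holds for all $O\in Y$. The remainder of the proof of Theorem 2 is deterministic. ∎
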